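\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathsf T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Var}{Var}

\title[Quadratic rates for random homology]{Quadratic rates for the random homology of diffusion processes: rigidity and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

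\begin{document}
\keywords{Random homology, Large deviations, Stable norm, Fibering over the circle, Whitehead torsion}
\subjclass[2010]{58J65, 60F10, 57Q10, 57R80}

\begin{abstract}
We study diffusions on a closed manifold $M$ whose random homology has a quadratic large deviations rate. Galkin and Mariani proved that $M$ fibers over the torus $\bb T^{b_1}$ if the rate equals one specific quadratic function. We show that fourth order contact with that function, or agreement at $b_1(b_1+3)/2$ points, is enough, and that both conditions are optimal. For an arbitrary quadratic rate we prove that $b_1\le\dim M$, and that $M$ fibers if $\dim M\le2$. In general, however, the fibration is lost: we construct a smooth elliptic diffusion with exactly quadratic rate on a closed manifold with $b_1=1$ that does not fiber over the circle.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
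Windings of random paths have been studied since Spitzer's work on planar Brownian motion \cite{Sp}. On a closed manifold $M$, the windings per unit time of a diffusion up to time $T$ form a random class $h_T\in H_1(M;\bb R)$, see \cite{Man}. As $T\to\infty$, this class satisfies a large deviations principle with a convex rate $G$, see \cite{Kuw,GM}. For a Brownian motion with constant drift on a flat torus $G$ is quadratic, and one would like to know how special this property is.

\subsubsection*{Results and motivations}
The closest earlier result, and the strongest one known to us, is due to Galkin and Mariani \cite[Theorem~3.4]{GM}. They bound $G$ from above by an explicit quadratic function $Q$. They then prove that if $G=Q$, the manifold is a fiber bundle over a flat torus of dimension $b_1=b_1(M)$, with fibers that are minimal in a weighted sense. In particular $b_1\le\dim M$. The abstract of \cite{GM} announces the fibration for every quadratic rate. For non-reversible processes this is a stronger statement than the theorem, since $G$ may be quadratic and different from $Q$, see Remark~\ref{r:factor}. We settle this statement, and sharpen the theorem, as follows.
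\begin{itemize}
\item The gap $Q-G$ is locally comparable to an explicit variance. Hence the conclusions of \cite{GM} follow from finitely many derivatives, or finitely many values, of $G$, and we find the optimal number of each (Theorem~\ref{t:finite}).
\item The bound $b_1\le\dim M$ holds for every quadratic rate. So does the fibration if $\dim M\le2$ (Theorem~\ref{t:betti}).
\item In high dimension a quadratic rate does not force a fibration, even if no condition is put on the geometry of the fibers (Theorem~\ref{t:counter}). This is our main result.
\end{itemize}

The first item is a quantitative form of the variational argument in \cite[Lemma~6.1]{GM}. For the second we continue a principal eigenvalue to complex cohomology classes and shift it by integral ones. This device comes from the theory of periodic operators, see \cite{Kuc,Liu}; related inverse problems on tori appear in \cite{LTY}. The third uses the obstruction to fibering of Farrell and Siebenmann \cite{Fa,Si}. The eigenfunctions in our example are mixtures of exponentials, as in the intertwinings of Rogers and Pitman \cite{RP}. They depend on a quaternionic Hermitian $3\times3$ matrix and are invariant under conjugation. A non-scalar conjugacy class has Euler characteristic $3$ or $6$, and this lets us insert a Whitehead torsion of order $3$ without changing the eigenvalues.

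\subsubsection*{Plan of the paper}
Section~\ref{s:prel} fixes the notation, and Section~\ref{s:main} contains the statements and some open problems. Section~\ref{s:tools} prepares the analytic and topological pieces of the counterexample. The rigidity statements are proved in Section~\ref{s:rigid}, which does not depend on Section~\ref{s:tools}. The counterexample is assembled in Section~\ref{s:counter}.

\section{Preliminaries}
\label{s:prel}

\subsection{Notation}
A \emph{generator} is a smooth second order operator $L$ with positive definite principal part and $L1=0$. Equivalently, $Lf=\frac12\Delta f+\langle b,df\rangle$ for a smooth Riemannian metric $g$ and a smooth vector field $b$. We use $g$ to identify vector fields and $1$-forms.

Let $L$ be a generator on a closed connected manifold $M$ with $b_1\ge1$, and let $X$ be the associated diffusion. Write $m=e^{-V}\mathrm{Vol}$ for its invariant probability, $\dv_m$ for the divergence relative to $m$, and $r=b+\frac12\nabla V$. Then $\dv_mr=0$. For a $1$-form $\omega$ set
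\[
\mb L\omega=\tfrac12\dv_m\omega+\langle r,\omega\rangle,
\]
so that $\mb L\,df=Lf$. The process is \emph{reversible} if $r=0$.

The set $[c]$ of closed forms in a class $c\in H^1(M;\bb R)$ contains a unique \emph{$m$-harmonic} form $\eta_c$, that is, one with $\dv_m\eta_c=0$. We put $(c,c)=m(|\eta_c|^2)$ and use the same notation for the dual scalar product on $H_1(M;\bb R)$. For $h\in H_1(M;\bb R)$, $\eta^h$ is the $m$-harmonic form with $m(\langle\eta^h,\eta_c\rangle)=\langle h,c\rangle$ for all $c$. For a vector field $E$, $mE$ is the current $\omega\mapsto m(\langle E,\omega\rangle)$. Finally, $\bar h$ is the homology class of the closed current $mr$.

\subsection{Rate function and principal eigenvalue}
Fix a linear choice of representatives $\xi_c\in[c]$, and define $h_T$ by $\langle h_T,c\rangle=\frac1T\int_0^T\xi_c\circ dX$. By \cite[Section~2.2]{GM}, $h_T$ satisfies a large deviations principle with speed $T$ and rate
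\begin{equation}\label{e:G}
G(h)=\inf I(\mu,j),\qquad I(\mu,j)=\sup_\omega\big\{j(\omega)-\mu\big(\mb L\omega+\tfrac12|\omega|^2\big)\big\}.
\end{equation}
The infimum runs over probabilities $\mu$ of finite Fisher information and closed currents $j$ of class $h$. If $\mu=\varrho m$ with $\varrho$ smooth and positive, then
\begin{equation}\label{e:I}
I(\mu,mE)=\tfrac12\,m\big(|E-\varrho r+\tfrac12\nabla\varrho|^2/\varrho\big).
\end{equation}
The quadratic upper bound of \cite{GM} is $Q(h)=\frac12(h-\bar h,h-\bar h)$.

For $c\in H^1(M;\bb C)$ let $L_c=e^{-u}Le^{u}$, where $u$ is any local primitive of $\xi_c$. For real $c$, exactly one eigenvalue $\Lambda(c)$ of $L_c$ has a positive eigenfunction $\varphi_c$. It is simple, hence smooth in $c$. In other words, $\gamma_c=\xi_c+d\log\varphi_c$ and $\Lambda(c)$ are the unique form in $[c]$ and the unique constant such that
\begin{equation}\label{e:cell}
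\mb L\gamma_c+\tfrac12|\gamma_c|^2=\Lambda(c).
\end{equation}
By It\^o's formula $\exp(\int_0^T\gamma_c\circ dX-T\Lambda(c))$ is a martingale, so $\frac1T\log\bb E\,e^{T\langle h_T,c\rangle}\to\Lambda(c)$. By the G\"artner--Ellis theorem \cite[Section~2.3]{DZ}, $G$ and $\Lambda$ are Legendre transforms of each other.

\begin{definition}
The rate is \emph{quadratic} if $G(h)=\frac12\|h-\bar h\|^2$ for some Euclidean norm on $H_1(M;\bb R)$. Equivalently, in terms of the dual norm,
\begin{equation}\label{e:quad}
\Lambda(c)=\langle\bar h,c\rangle+\tfrac12\|c\|^2.
\end{equation}
\end{definition}

\section{Main results}
\label{s:main}

\subsection{Contact with the quadratic bound}
For $h\in H_1(M;\bb R)$ consider the function $p_h=\frac12|\eta^h|^2+\langle r,\eta^h\rangle$ on $M$.

\begin{proposition}\label{p:gap}
For every generator and every $R>0$ there is $C>0$ such that, whenever $(h,h)\le R$,
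\[
C^{-1}\Var_m(p_h)\le Q(\bar h+h)-G(\bar h+h)\le C\Var_m(p_h).
\]
\end{proposition}

\begin{theorem}\label{t:finite}
The following are equivalent.
\begin{enumerate}
\item $G=Q$.
\item $Q(\bar h+h)-G(\bar h+h)=o(|h|^4)$ as $h\to0$.
\item No nonzero polynomial of degree at most $2$ vanishes on the set $\{G=Q\}$.
\item $|\eta|$ and $\langle r,\eta\rangle$ are constant for every $m$-harmonic form $\eta$.
\end{enumerate}
\end{theorem}

By \cite[Lemma~6.2]{GM}, each of these conditions thus yields a Riemannian submersion onto a flat torus $\bb T^{b_1}$ with $m$-minimal fibers. Since $G(\bar h)=Q(\bar h)$ always holds, (3) only requires equality at $b_1(b_1+3)/2$ further points in general position.

\begin{remark}\label{r:sharp}
Conditions (2) and (3) are optimal. Let $P\ne0$ be a polynomial of degree at most $2$ on $\bb R^k$ with $P(0)=0$, and let $\varphi\neq0$ be a small smooth function of mean zero on $\bb S^2$. On $\bb T^k\times\bb S^2$, with coordinates $\theta$ on the torus, take $L=\frac12\Delta+\varphi P(\partial_\theta)$. Then $m$ is uniform, $\bar h=0$, $\eta^h=h\cdot d\theta$ and $p_h=\frac12|h|^2+\varphi P(h)$. So $Q-G$ is locally comparable to $P^2$. It vanishes exactly on $\{P=0\}$, and it is $O(|h|^4)$ if $P$ is homogeneous of degree $2$.
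\end{remark}

\subsection{Arbitrary quadratic rates}
For reversible processes Proposition~\ref{p:gap} gives $Q-G=O(|h|^4)$, so a quadratic rate equals $Q$. This is false in general.

\begin{remark}\label{r:factor}
Let $f$ be a nonconstant smooth function on $\bb S^2$ with $|\nabla f|<1$. On $\bb T^1\times\bb S^2$ take
\[
L=\tfrac12\Delta_{\bb S^2}+\tfrac12(1-|\nabla f|^2)\,\partial_\theta^2+\tfrac12(\Delta_{\bb S^2}f)\,\partial_\theta .
\]
The circle-valued map $\phi=\theta-f$ satisfies $L\phi=0$ and $|d\phi|=1$. Thus $\phi(X)$ is a Brownian motion and $G(h)=h^2/2$. On the other hand $m$ is uniform and $d\theta$ is $m$-harmonic, so $Q(h)=G(h)/(1-m(|\nabla f|^2))$. In particular the implication $(3)\Rightarrow(1)$ of \cite[Theorem~3.4]{GM}, from a Brownian factor to $G=Q$, does not hold as stated. We do not use it.
\end{remark}

Recall that the \emph{stable norm} on $H_1(M;\bb R)$ is dual to the norm $\|c\|_\infty=\inf_{\omega\in[c]}\max|\omega|$, see \cite[4.35]{Gr}.

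\begin{theorem}\label{t:betti}
Suppose that the rate is quadratic. Then:
\begin{enumerate}[(a)]
\item $b_1\le\dim M$.
\item The norm defining $G$ is the stable norm of $g$.
\item If $(M,g)$ is a flat torus, then $b$ is constant.
\item If $b_1=\dim M\le2$, then $(M,g)$ is a flat torus.
\end{enumerate}
In particular, if $\dim M\le2$ then $M$ fibers over $\bb T^{b_1}$.
\end{theorem}

The last assertion does not extend to all dimensions.

\begin{theorem}\label{t:counter}
There exist a closed connected smooth manifold $M$ with $b_1=1$, and a generator on $M$ with quadratic rate, such that $M$ is not a smooth fiber bundle over the circle.
\end{theorem}

By Ehresmann's theorem, every smooth map $\phi\colon M\to\bb T^1$ then has a critical point. So in this example no $\phi(X)$ is a Brownian motion with drift.

\subsection{Open problems}
We do not know whether Theorem~\ref{t:betti}(d) holds when $b_1=\dim M\ge3$. On tori, (b) and (c) reduce this to the question whether a metric with Euclidean stable norm is flat. That question is open; a local result is in \cite{MNS}.

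The manifold in Theorem~\ref{t:counter} has dimension $111$ or $112$, and we have not tried to lower it. Its infinite cyclic cover has the homotopy type of a closed manifold. It would be interesting to know whether a quadratic rate always forces the maximal free abelian cover of $M$ to be finitely dominated.

\section{Technical preliminaries}
\label{s:tools}

\subsection{Admissible families}
We shall construct the eigenfunctions first and the generator afterwards. This makes the problem local.

\begin{definition}
A family $(\psi_t)_{t\in\bb R}$ of smooth functions on a manifold is \emph{admissible} if each point has a neighborhood carrying a generator $L$ with $L\psi_t=\frac12t^2\psi_t$ for all $t$.
\end{definition}

Admissibility is preserved under pullback by submersions: in product coordinates, add a Laplacian in the fiber variables.

\begin{lemma}\label{l:patch}
Let $M$ be closed and connected with $b_1=1$. Let $\hat M$ be its connected infinite cyclic cover, with deck group generated by $\TT$. Suppose that $\hat M$ carries an admissible family with $\psi_t>0$ and $\psi_t\circ\TT=e^t\psi_t$. Then some generator on $M$ has quadratic rate.
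\end{lemma}
\begin{proof}
Cover $M$ by small open sets, and push a local generator down from one lift of each. Since $\psi_t\circ\TT=e^t\psi_t$, the equation $L\psi_t=\frac12t^2\psi_t$ holds on all the other lifts too. The equation is preserved by pointwise convex combinations of generators. A partition of unity therefore gives a generator on $M$ whose lift satisfies it everywhere. Let $c$ be the class such that a primitive $u$ of $\xi_c$ on $\hat M$ has $u\circ\TT=u+1$. Then $e^{-tu}\psi_t$ descends to a positive eigenfunction of $L_{tc}$, so $\Lambda(tc)=t^2/2$.
\end{proof}

\subsection{Spherical integrals}
\label{ss:sph}
Let $\mc V$ be the $15$-dimensional space of quaternionic Hermitian $3\times3$ matrices, $\one$ the identity, and $\mc V_0$ the subspace of traceless matrices. For quaternionic vectors or matrices we write $x\cdot y=\operatorname{Re}\tr(x^*y)$. The group $\Sp(3)$ acts on $\mc V$ by $k.U=kUk^*$. For $U\in\mc V$ and $v$ in the unit sphere $\bb S^{11}\subset\bb H^3$, put $q_U(v)=Uv\cdot v=U\cdot vv^*$. For $U,A\in\mc V$ with $\tr A=1$, define
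\[
\Psi_t(U,A)=\int_{\bb S^{11}}q_A\,e^{tq_U}\,dv .
\]
This is positive if $A$ is positive semidefinite. Moreover
\begin{equation}\label{e:inv}
\Psi_t(k.U,k.A)=\Psi_t(U,A),\qquad\Psi_t(\theta\one+U,A)=e^{t\theta}\Psi_t(U,A).
\end{equation}
Since $|vv^*|=1$, the Euclidean Laplacian in $(U,A)$ sends $\Psi_t$ to $t^2\Psi_t$. Thus $\Psi_t$ is admissible on $\mc V\times(\frac13\one+\mc V_0)$.

A quadratic form $q$ on $\bb R^n$ with trace $a$ has Laplacian $2a-2nq$ on the unit sphere. The trace of $U$ as an operator on $\bb R^{12}$ is $4\tr U$. So on $\bb S^{11}$
\begin{equation}\label{e:sphere}
\Delta_vq_U=8\tr U-24q_U,\qquad\nabla_vq_U\cdot\nabla_vq_A=4(Uv\cdot Av-q_Uq_A).
\end{equation}

We first realize $\Psi_t$ over a compact manifold. Let
\[
S=\{e\in\bb H^{6\times3}:e^*e=\one\}\times\{w\in\bb H^{3\times3}:|w|=1\}.
\]
This is the product of $\Sp(6)/\Sp(3)$ and $\bb S^{35}$, so it is simply connected and has dimension $92$. With $J=\operatorname{diag}(1,1,1,-1,-1,-1)$, define on $S$
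\[
U=e^*Je,\qquad A=ww^*,\qquad s=U-\tfrac13(\tr U)\one,\qquad\alpha=A-\tfrac13\one .
\]

\begin{lemma}\label{l:model}
The family $\Psi_t(\theta\one+s,\frac13\one+\alpha)$ is admissible on $\bb R\times S$, where $\theta$ is the coordinate on $\bb R$. Moreover there is a point $o\in S$ at which $(s,\alpha)\colon S\to\mc V_0\times\mc V_0$ vanishes and is a submersion.
\end{lemma}
\begin{proof}
After shifting $\theta$ by $\frac13\tr U$, we may consider $\Psi_t(\theta\one+U,A)$ instead.

Call $E\in\bb H^{6\times3}$ horizontal at $e$ if $e^*E=0$. Such an $E$ is tangent to the curve
\[
\exp\big(\tau(Ee^*-eE^*)\big)e=e+\tau E-\tfrac12\tau^2eE^*E+O(\tau^3).
\]
Let $\nabla'$ be the horizontal gradient. Let $\Delta'$ be the sum of the second derivatives at $\tau=0$ along these curves, as $E$ runs over an orthonormal horizontal basis.

Fix $v\in\bb S^{11}$ and an orthonormal quaternionic basis $v_1=v,v_2,v_3$ of $\bb H^3$. Let $y_1,\dots,y_{12}$ be a real orthonormal basis of the orthogonal complement of the range of $e$. The matrices $y_av_j^*$ form an orthonormal horizontal basis. Along $y_av_j^*$, the function $q_U(v_i)=Jev_i\cdot ev_i$ has first derivative $2\delta_{ij}\,Jev_i\cdot y_a$ and second derivative $2\delta_{ij}(Jy_a\cdot y_a-q_U(v_i))$. Now $\sum_iq_U(v_i)=\tr U$, and $\sum_aJy_a\cdot y_a=-4\tr U$ because $J$ is traceless. Hence
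\begin{equation}\label{e:hor}
\nabla'\tr U\cdot\nabla'q_U=|\nabla'q_U|^2,\qquad\Delta'q_U=-8\tr U-24q_U .
\end{equation}
As a function of $w$, $q_A=|w^*v|^2$ is a quadratic form of trace $12$ on $\bb R^{36}$. With the tangent field $Y=Uw-(U\cdot A)w$ on $\bb S^{35}$, we get
\begin{equation}\label{e:w}
\Delta_wq_A=24-72q_A=3\Delta_vq_A,\qquad Yq_A=2\,Uv\cdot Av-2(U\cdot A)q_A .
\end{equation}
For $\lambda>0$ let
\[
\mc L=\Delta'+2\Delta_w+\lambda\partial_\theta^2+\big(12Y-\nabla'\tr U\big)\partial_\theta+\big(8\tr U+24\,U\cdot A\big)\partial_\theta ,
\]
where the vector field in the first bracket acts as a derivation. By \eqref{e:sphere}--\eqref{e:w},
\begin{align*}
(\mc L-\lambda t^2)\big(q_Ae^{t(\theta+q_U)}\big)
&=e^{t(\theta+q_U)}\big(6\Delta_vq_A+24t\,(Uv\cdot Av-q_Uq_A)\big)\\
&=6e^{t\theta}\dv_v\big(e^{tq_U}\nabla_vq_A\big).
\end{align*}
Integrating in $v$ gives $\mc L\Psi_t=\lambda t^2\Psi_t$.

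Let $R_i$ be vector fields generating the action $(e,w)\mapsto(ek^*,kw)$ of $\Sp(3)$. They annihilate $\Psi_t$ by \eqref{e:inv}. Together with the horizontal directions and the $w$-directions, they span the tangent spaces of $S$. So for large $\lambda$, the operator $(\mc L+\sum R_i^2)/(2\lambda)$ is a generator with the required property.

Let $o$ be given by $e=2^{-1/2}\binom{\one}{\one}$ and $w=3^{-1/2}\one$. There $U=0$ and $\alpha=0$. For $C\in\mc V$, the vector $\frac12JeC$ is horizontal and $dU$ maps it to $C$. Finally, $A\mapsto A^{1/2}$ is a local section of $w\mapsto ww^*$.
\end{proof}

Near $s=0$, the traceless part of $U$ can supply all the noise, so the trace may have critical points. The next lemma makes this precise. Let $\bb S^{14}$ be the unit sphere of $\mc V_0\oplus\bb R$, with the induced action of $\Sp(3)$, and let $B\colon\bb S^{14}\to\mc V_0$ be the projection. Put $D_\delta=\{s\in\mc V_0:|s|\le\delta\}$.

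\begin{lemma}\label{l:stable}
Fix $0<\rho<\frac13$. For all small $\delta>0$ the following holds. Let $W$ be a compact manifold, possibly with corners, and let $F\colon W\times D_\delta\to\bb R$ and $a\colon W\times D_\delta\to\mc V_0$ be smooth. Then for all small $\eps>0$ the family $\Psi_t(U,A)$, with
\[
U=\eps F\one+s,\qquad A=\tfrac13\one+\eps a+\rho B,
\]
is admissible on the interior of $W\times D_\delta\times\bb S^{14}$.
\end{lemma}
\begin{proof}
For a second order operator $L$ with $L1=0$, write $\Gamma(f,f')=L(ff')-fLf'-f'Lf$. Suppose that, for all $v$,
\begin{equation}\label{e:system}
\begin{aligned}
\Gamma(q_U,q_U)&=1-|\nabla_vq_U|^2,\\
\Gamma(q_A,q_U)+q_A\,Lq_U&=-\tfrac12q_A\,\Delta_vq_U,\\
Lq_A&=\tfrac12\Delta_vq_A .
\end{aligned}
\end{equation}
Then $(L-\frac12t^2)(q_Ae^{tq_U})=\frac12(e^{tq_U}\Delta_vq_A-q_A\Delta_ve^{tq_U})$, which has zero integral in $v$. It is therefore enough to find a generator solving \eqref{e:system}.

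Let $\mc F$ be the span of the functions $q_Cq_{C'}$ with $C,C'\in\mc V$, and let $\mc F_0=\{q_C:C\in\mc V_0\}$. At each point, \eqref{e:system} is a linear system for the coefficients of $L$. By \eqref{e:sphere}, both sides lie in the fixed finite-dimensional space $\mc F\oplus\mc F\oplus\mc F_0$. We claim that for $\eps=0$ the left side is onto at each point, even if $L$ only differentiates in $(s,\beta)\in D_\delta\times\bb S^{14}$. For $\eps=0$ the three equations involve disjoint sets of coefficients, so we treat them separately.

\smallskip\noindent\emph{First equation.} The terms $\partial_s\partial_s$ produce all quadratic forms in $P=vv^*-\frac13\one$. As $P^2=\frac13vv^*+\frac19\one$, these include $|P|^2=\frac23$ and $C\cdot P^2=\frac13q_C$ for $C\in\mc V_0$. So they exhaust $\mc F$.

\smallskip\noindent\emph{Second equation.} The terms $\partial_\beta\partial_s$ and $\partial_s$ produce the span of the products $q_Cq_{C'}$ with $C\in\operatorname{range}(dB)+\bb RA$ and $C'\in\mc V_0$. The range of $dB$ has codimension at most one in $\mc V_0$. So $C$ can be any element of some hyperplane $\nu^\perp\subset\mc V$ containing $A$. Since $A$ is positive definite, $\nu$ is indefinite. Choose a basis of $\bb H^3$ in which $\nu=\operatorname{diag}(\nu_1,\nu_2,\nu_3)$ with $\nu_1>0>\nu_2$.

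Let $\ell$ be a linear functional on $\mc F$ vanishing on these products. The symmetric form $T(C,C')=\ell(q_Cq_{C'})$ vanishes on $\nu^\perp\times\one^\perp$. Since $\nu^\perp+\one^\perp=\mc V$, its kernel contains $\nu^\perp\cap\one^\perp$. It follows that $T=\kappa\,\nu\otimes\nu+\kappa'\,\one\otimes\one$ for some reals $\kappa,\kappa'$. Write $v^i$ for the coordinates of $v$. For $i\ne j$, the function $|v^i|^2|v^j|^2$ is the sum of the squares of the four real components of $v^i\overline{v^j}$. Each component is a $q_C$ with $C$ off-diagonal, hence in the kernel of $T$. Therefore
\[
0=\ell(|v^i|^2|v^j|^2)=\kappa\,\nu_i\nu_j+\kappa'\qquad(i\ne j).
\]
If $\kappa\ne0$, this forces $\nu_1=\nu_3=\nu_2$, which is false. So $\kappa=\kappa'=0$ and $\ell=0$.

\smallskip\noindent\emph{Third equation.} Tangent vectors to $\bb S^{14}$ at $\beta$, together with $\Delta_\beta\beta=-14\beta$, span $\mc V_0\oplus\bb R$. So $LB$ can be any element of $\mc V_0$. This proves the claim.

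\smallskip
Fix a generator $L_W$ on $W$ and let $L^0=L_W+\frac34\Delta_s+\frac67\Delta_\beta$. For $\eps=0$, it solves \eqref{e:system} at the points with $s=0$. Indeed there $\Gamma(q_U,q_U)=\frac32|P|^2=1$, both sides of the second equation vanish, and both sides of the third equal $-12\rho q_B$. In general $L^0$ solves \eqref{e:system} up to an error at most $C_1\delta+C_2\eps$. Here $C_1$ depends only on $\rho$, and $C_2$ does not depend on $\eps\le1$.

The surjective linear map of the claim depends only on $\beta$, which ranges over a compact set. For $\eps>0$ it is perturbed by $O(\eps)$. For small $\eps$ its right inverse of least norm is therefore smooth, and bounded by a constant $C_3$ depending only on $\rho$. We obtain a smooth operator $L'$, differentiating only in $(s,\beta)$, such that $L^0+L'$ solves \eqref{e:system}. Its coefficients are at most $C_3(C_1\delta+C_2\eps)$. So $L^0+L'$ is a generator if first $\delta$, and then $\eps$, is small.
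\end{proof}

\subsection{An $h$-cobordism trivialized by conjugations}
All $h$-cobordisms on a compact manifold $\Sigma$ are smooth, and are products near $\partial\Sigma$. Collars give a height function $u$ near their boundary, equal to $0$ on $\Sigma$ and to $1$ on the other end. Besides the composition and sum formulas for Whitehead torsion \cite{Co}, we use the following known results.
\begin{enumerate}[(T1)]
\item For $\pi=(\bb Z/3)^3$, the subgroup $SK_1(\bb Z\pi)$ of $\Wh(\pi)$ contains an element of order $3$ \cite{ADOS}.
\item If $\Sigma$ is connected and $\dim\Sigma\ge5$, every $\tau\in\Wh(\pi_1\Sigma)$ is the torsion of an $h$-cobordism on $\Sigma$, and an $h$-cobordism is a product if and only if its torsion vanishes. If $\Sigma$ is orientable, doubling along the other end turns the torsion $\tau$ into $\tau+(-1)^{\dim\Sigma}\bar\tau$, where the bar is the standard involution \cite[\S\S10--11]{Mi}.
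\item Taking the product with a compact simply connected manifold multiplies the torsion by its Euler characteristic \cite{KS}.
\item Let $C(Y)$ be the group of concordances of a compact manifold $Y$, that is, diffeomorphisms of $[0,1]\times Y$ equal to the identity near $\{0\}\times Y\cup[0,1]\times\partial Y$. If $\dim Y\ge10$, stabilization gives an isomorphism $\pi_0C(Y)\to\pi_0\mc C(Y)$, where $\mc C(Y)$ is the stable concordance space \cite{Ig}. Moreover $\mc C$ is a homotopy functor, on which diffeomorphisms act by conjugation. It takes $k$-connected maps, $k\ge3$, to $(k-2)$-connected maps, see \cite{BLR} and \cite[\S\S1--2]{Ha}.
\end{enumerate}
By uniqueness of collars, we may require concordances to preserve $u$ near $u=1$.

\begin{lemma}\label{l:twist}
There is a closed connected manifold $Z$ of dimension $4$ or $5$, with finite fundamental group, for which the following holds. Let $\Sigma=Z\times\bb D^{78}$, where $\bb D^{78}$ is the closed unit ball, and let $\bb S^{13}$ be the unit sphere of $\mc V_0$. There are
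\begin{enumerate}[(i)]
\item an $h$-cobordism $W$ on $\Sigma$, with torsion of order $3$, identified near its whole boundary with $[0,2]\times\Sigma$;
\item smooth maps $x,k$ from $([0,2]\times\Sigma)\times\bb S^{13}$ to $W$ and to $\Sp(3)$, such that
\[
(y,s)\mapsto\big(x(y,s),\,k(y,s).s\big)
\]
is a diffeomorphism onto $W\times\bb S^{13}$, and such that $x(y,s)=y$ and $k(y,s)=\one$ for $y$ near the boundary of $[0,2]\times\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\tau\in\Wh(\pi)$ of order $3$, as in (T1). Since $2\tau\ne0$, one of $\tau\pm\bar\tau$ is nonzero, and so has order $3$. There are closed orientable manifolds with fundamental group $\pi$ in dimensions $4$ and $5$. By (T2) we can choose $Z$ among them, and an $h$-cobordism $W_0$ on $\Sigma$ with torsion $\tau$, so that the double $W$ of $W_0$ satisfies (i).

For a closed manifold $P$, call a function on $W_0\times P$ \emph{regular} if it has no critical points and equals $u$ near the boundary. Since $\chi(\bb{HP}^2)=3$, (T2) and (T3) give a regular function $f$ on $W_0\times\bb{HP}^2$. Let $\mathrm{Fl}$ be the manifold of orthogonal triples $(l_1,l_2,l_3)$ of quaternionic lines in $\bb H^3$. It is an $\bb S^4$-bundle over $\bb{HP}^2$, hence $3$-connected. The functions $f_i=f(\cdot,l_i)$ are regular on $W_0\times\mathrm{Fl}$.

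\smallskip\noindent\emph{Step 1: $f_1$ and $f_3$ are joined by a smooth path of regular functions.}
Let $\sigma$ be the involution exchanging $l_1$ and $l_3$. It fixes $f_2$ and exchanges $f_1$ and $f_3$. Take a $\sigma$-invariant vector field, equal to $\partial_u$ near the boundary, along which $f_2$ has derivative $1$. Its flow identifies $W_0\times\mathrm{Fl}$ equivariantly with $[0,1]\times Y$, where $Y=\Sigma\times\mathrm{Fl}$, and turns $f_2$ into $u$. The flow of a similar field for $f_1$, no longer invariant, shows that $f_1=u\circ\phi$ for some $\phi\in C(Y)$. Then $f_3=u\circ\sigma\phi\sigma$.

The projection $Y\to\Sigma$ is $4$-connected and $\sigma$-invariant. By (T4) it induces an isomorphism $\pi_0C(Y)\to\pi_0\mc C(\Sigma)$, so $\sigma$ acts trivially on $\pi_0C(Y)$. Thus $\phi$ and $\sigma\phi\sigma$ are isotopic through concordances. Composing the isotopy with $u$ gives the path.

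\smallskip\noindent\emph{Step 2: a function that is regular over every orbit.}
Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $s\in\bb S^{13}$. Where $\lambda_i$ is simple, its eigenline $l_i$ depends smoothly on $s$. The orbits of $\Sp(3)$ on $\bb S^{13}$ are parametrized by $\lambda_2\in[-6^{-1/2},6^{-1/2}]$. In the interior of this interval they are identified with $\mathrm{Fl}$ by $(l_1,l_2,l_3)$. At the left endpoint the orbit is identified with $\bb{HP}^2$ by $l_3$, and at the right endpoint by $l_1$. Parametrize the path of Step~1 by $\lambda_2$, so that it equals $f_3$ near the left endpoint and $f_1$ near the right one. This defines a smooth function $F_0$ on $W_0\times\bb S^{13}$, equal to $u$ near the boundary, and regular on $W_0\times\mc O$ for each orbit $\mc O$.

\smallskip\noindent\emph{Step 3: the diffeomorphism.}
By Step~2 and a partition of unity, $F_0$ has derivative $1$ along a vector field of the form $(E,[\omega,s])$. Here $E$ is tangent to $W_0$, the map $\omega\colon W_0\times\bb S^{13}\to\mathfrak{sp}(3)$ is smooth, and $(E,\omega)=(\partial_u,0)$ near the boundary. The flow starting from $\Sigma\times\bb S^{13}$ gives a diffeomorphism $[0,1]\times\Sigma\times\bb S^{13}\to W_0\times\bb S^{13}$. It has the form $(x,k.s)$, where $k$ solves $\partial_uk=\omega k$ with $k=\one$ at $u=0$.

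For $u\in[1,2]$, put $k(u)=k(2-u)$ and let $x(u)$ be the mirror image of $x(2-u)$ in $W$. These maps are smooth at $u=1$, since $(E,\omega)=(\partial_u,0)$ near there. They satisfy (ii).
\end{proof}

\section{Rigidity}
\label{s:rigid}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Write $\eta=\eta^h$ and $\tilde p=p_h-m(p_h)$. As $h$ varies, $\tilde p$ stays in a finite-dimensional space of smooth functions, on which all norms are equivalent. The constants below are uniform for $(h,h)\le R$.

Let $u=\eps\tilde p$, with $\eps>0$ so small that $|u|\le\frac12$. Take $\mu=(1+u)m$ and $j=m(r+\eta)$, a closed current of class $\bar h+h$. Put $\zeta=\frac12\nabla u-u(r+\eta)$. By \eqref{e:I} and $m(\langle\eta,\nabla u\rangle)=0$,
\[
I(\mu,j)=\frac12\,m\Big(\frac{|(1+u)\eta+\zeta|^2}{1+u}\Big)
=\frac12(h,h)-m(u\,p_h)+\frac12\,m\Big(\frac{|\zeta|^2}{1+u}\Big).
\]
Hence $G(\bar h+h)\le\frac12(h,h)-(\eps-C\eps^2)\Var_m(p_h)$. A small $\eps$ gives the first inequality.

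The generator $f\mapsto Lf+\langle\eta,df\rangle$ also has invariant measure $m$. So we can solve $Lf+\langle\eta,df\rangle=-\tilde p$, and elliptic estimates give $\max|df|^2\le C\Var_m(p_h)$. The form $\omega=\eta+df$ satisfies
\[
\mb L\omega+\tfrac12|\omega|^2=m(p_h)+\tfrac12|df|^2 .
\]
Every closed current $j$ of class $\bar h+h$ has $j(\omega)=m(\langle r,\eta\rangle)+(h,h)=m(p_h)+\frac12(h,h)$. Using $\omega$ in \eqref{e:G} we find $G(\bar h+h)\ge\frac12(h,h)-\frac12\max|df|^2$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
For each $x\in M$, the map $h\mapsto p_h(x)-m(p_h)$ is a polynomial of degree at most $2$. By Proposition~\ref{p:gap} it is $o(|h|^2)$ under (2), and it always vanishes at those $h$ for which $G(\bar h+h)=Q(\bar h+h)$. So under (2) or (3) it vanishes identically. Separating its linear and quadratic parts gives (4). Proposition~\ref{p:gap} shows that (4) implies (1), and (1) clearly implies (2) and (3).
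\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:betti}]
Extend $\Lambda$ to complex classes as the polynomial \eqref{e:quad}.

(a) Let $\mc K\subset H^1(M;\bb R)$ be the lattice of classes with periods in $2\pi\bb Z$. Fix a real class $c$ and $\kappa\in\mc K$. The operators $L_{c+z\kappa}-\Lambda(c+z\kappa)\colon W^{2,2}\to L^2$ form an entire family of Fredholm operators of index zero. They are not invertible for real $z$. By the analytic Fredholm theorem they are not invertible for any $z$, so $\Lambda(c+i\kappa)$ is an eigenvalue of $L_{c+i\kappa}$. If $u$ is a multivalued primitive of $\xi_\kappa$, then $e^{iu}$ is a function on $M$, and it conjugates $L_{c+i\kappa}$ to $L_c$. Therefore all the numbers
\[
\Lambda(c+i\kappa)=\Lambda(c)-\tfrac12\|\kappa\|^2+i\langle\Lambda'(c),\kappa\rangle,\qquad\kappa\in\mc K,
\]
are eigenvalues of $L_c$. They are distinct if $c$ avoids countably many hyperplanes. For such $c$ and $0<t\le1$, Schur's inequality and the Gaussian upper bound on the heat kernel give
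\[
e^{2t\Lambda(c)}\sum_{\kappa\in\mc K}e^{-t\|\kappa\|^2}\le\|e^{tL_c}\|_{\mathrm{HS}}^2\le Ct^{-\dim M/2},
\]
where HS denotes the Hilbert--Schmidt norm. The left side is of order $t^{-b_1/2}$ as $t\to0$, so $b_1\le\dim M$.

\smallskip
(b) Let $\omega\in[c]$ and write $t\omega=\gamma_{tc}+df$. Evaluating \eqref{e:cell} at a minimum of $f$ gives $\Lambda(tc)\le\max(t\mb L\omega+\frac12t^2|\omega|^2)$. Letting $t\to\infty$ we get $\|c\|\le\|c\|_\infty$.

Conversely, let $\mu=\varrho m$ be a probability with smooth positive density, and let $E=r-\frac12\nabla\log\varrho$. Integrating \eqref{e:cell} gives
\begin{equation}\label{e:int}
\Lambda(tc)=\mu\big(\langle E,\gamma_{tc}\rangle+\tfrac12|\gamma_{tc}|^2\big).
\end{equation}
So $\gamma_{tc}/t$ is bounded in $L^2$ as $t\to\infty$. A weak limit point $\omega=\xi_c+df$ satisfies $\mu(|\omega|^2)\le\|c\|^2$ for every such $\mu$. Hence $|\omega|\le\|c\|$ almost everywhere. Mollifying the Lipschitz function $f$ gives $\|c\|_\infty\le\|c\|$.

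\smallskip
(c) Identify classes with constant vectors. By (b), $\|c\|=|c|$. Suppose that $\mu$ is invariant under translations in the direction $c$. Writing $\gamma_{tc}=tc+df$, we have $\mu(\langle c,df\rangle)=0$ and $\mu(\langle E,c\rangle)=\mu(\langle b,c\rangle)$. So \eqref{e:int} gives
\[
t\langle\bar h,c\rangle\ge t\,\mu(\langle b,c\rangle)-\tfrac12\mu(|E|^2)\qquad\text{for all }t\in\bb R.
\]
Thus $\mu(\langle b-\bar h,c\rangle)=0$. Apply this to the uniform measure, and to the Lebesgue densities proportional to $1+\frac12\cos(\kappa\cdot x+a)$ with $0\neq\kappa\in\mc K$, $a\in\bb R$ and $c\perp\kappa$. It follows that $b$ has mean $\bar h$, and that its Fourier coefficient at $\kappa$ is parallel to $\kappa$. So $b-\bar h$ is a gradient.

Let $\gamma=\gamma_{-\bar h}$. The drift $b+\gamma$ is a gradient, so it defines a reversible generator; call its invariant measure $m'$. For this generator $\gamma_{c-\bar h}-\gamma$ solves \eqref{e:cell} with eigenvalue $\Lambda(c-\bar h)-\Lambda(-\bar h)=\frac12|c|^2$. Its rate is therefore quadratic, and by Proposition~\ref{p:gap} it equals the corresponding bound $Q$. This means that each constant form minimizes $m'(|\omega|^2)$ in its class, and so is $m'$-harmonic. Hence $m'$ is uniform and $\gamma=-b$. Now \eqref{e:cell} reads $\dv b+|b|^2=|\bar h|^2$. Integrating over the torus gives $b=\bar h$.

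\smallskip
(d) Every metric on a circle is flat. A closed surface with $b_1=2$ is $\bb T^2$ or $\bb T^2\#\bb{RP}^2$, and by (b) its stable norm is Euclidean. By Bangert's theorem \cite[Theorem~6.1]{Ba}, a metric on $\bb T^2$ with Euclidean stable norm is flat.

In the second case the orientation cover has genus $2$. Averaging forms over the deck involution shows that its invariant homology, a rational plane, is isometric to $H_1(M;\bb R)$ for the stable norms. Massart \cite{Mas} proved the following for orientable surfaces of genus at least $2$. At a point of rational direction on the unit sphere, and apart from the radial direction, the stable norm is differentiable only along the maximal flat face containing that point in its interior. A Euclidean circle is smooth and contains no segment, so this case is impossible.

Finally, the only closed surface with $b_1=1$ is the Klein bottle, which fibers over the circle. With (a) and (d), this proves the last assertion.
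\end{proof}

\section{A quadratic rate without a fibration}
\label{s:counter}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $S,s,\alpha,o$ be as in Lemma~\ref{l:model}, and let $Z,\Sigma,W,x,k$ be as in Lemma~\ref{l:twist}. Put $N=S\times\bb S^{14}\times Z$, so that $\pi_1N=\pi_1Z$ is finite. We shall modify $\bb T^1\times N$ inside one block.

\smallskip\noindent\emph{Step 1: an admissible family on $\bb R\times N$.}
By Lemma~\ref{l:model} there are coordinates $(s,\zeta)\in\mc V_0\times\bb R^{78}$ on $S$, centered at $o$, in which $\alpha=\alpha(\zeta)$ is a linear projection. Let $\varphi\colon S\to[0,1]$ be a smooth cutoff, equal to $1$ near $o$ and supported in the part of the chart where $|\alpha|<\frac16$. For $0<\rho<\frac16$ define on $\bb R\times N$
\[
\psi_t=\Psi_t\big(\theta\one+s,\ \tfrac13\one+\alpha+\rho\varphi B\big).
\]
The second argument is positive semidefinite, so $\psi_t>0$. Off the support of $\varphi$, the family is admissible by Lemma~\ref{l:model}. Fix $\rho$ so small that, near the support of $\varphi$, the two arguments still define a submersion to $\mc V\times(\frac13\one+\mc V_0)$. There $\psi_t$ is admissible as a pullback of $\Psi_t$. So it is admissible everywhere.

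\smallskip\noindent\emph{Step 2: replacing a block.}
Fix $\delta$ as in Lemma~\ref{l:stable}, so small that $\varphi=1$ near $D_\delta\times\{0\}$. Let
\[
\mc B=([0,2]\times\Sigma)\times D_\delta\times\bb S^{14},\qquad\mc B'=W\times D_\delta\times\bb S^{14}.
\]
Write the points of $[0,2]\times\Sigma$ as $y=(u,z,\zeta)$. For small $\eps\in(0,\frac12)$, embed $\mc B$ in $\bb R\times N$ by
\[
(y,s,\beta)\mapsto\big(\eps u,\,(s,\eps\zeta),\,\beta,\,z\big).
\]
On $\mc B$ we then have $\psi_t=\Psi_t(\eps u\one+s,\frac13\one+\eps\alpha(\zeta)+\rho B)$.

For $|s|>\delta/2$ define $\Theta(y,s,\beta)=(x,k.s,k.\beta)$, with $x$ and $k$ evaluated at $(y,s/|s|)$. For $y$ near the boundary of $[0,2]\times\Sigma$ and any $s$, let $\Theta$ be the identity. By Lemma~\ref{l:twist} the two definitions agree. They give a diffeomorphism from a neighborhood of $\partial\mc B$ onto a neighborhood of $\partial\mc B'$. Choose smooth maps $F$ and $a$ on $W\times D_\delta$ such that, near $\partial\mc B$,
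\[
F\circ\Theta=u,\qquad a\circ\Theta=k.\alpha(\zeta).
\]
This is possible because neither $x$ nor $k$ depends on $\beta$. The maps $F$ and $a$ do not depend on $\eps$. By Lemma~\ref{l:stable}, we can now fix $\eps$ so small that
\[
\psi'_t=\Psi_t\big(\eps F\one+s,\ \tfrac13\one+\eps a+\rho B\big)
\]
is positive on $\mc B'$ and admissible on its interior. Under $\Theta$, the two arguments of $\psi'_t$ pull back to the conjugates by $k$ of the two arguments of $\psi_t$. So $\psi'_t\circ\Theta=\psi_t$ near $\partial\mc B$, by \eqref{e:inv}.

Replace $\mc B$ by $\mc B'$, gluing with $\Theta$, and do the same in all integer translates of $\mc B$. We obtain a smooth manifold $\hat M$, on which the unit translation induces a diffeomorphism $\TT$. The quotient $M=\hat M/\TT$ is a closed connected manifold. The functions $\psi_t$, together with $e^{nt}\psi'_t$ on the $n$-th copy of $\mc B'$, form a positive admissible family on $\hat M$. Composition with $\TT$ multiplies it by $e^t$.

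\smallskip\noindent\emph{Step 3: the topology of $M$.}
Identify $N$ with the level $\theta=0$ of $\hat M$, and let $K$ be the region between $N$ and $\TT N$. The block $\mc B'$ is an $h$-cobordism on $N_1=\Sigma\times D_\delta\times\bb S^{14}\subset N$, and $\pi_1N_1=\pi_1N$. Up to a collar, $K$ is the union of $\mc B'$ and a product, which meet along a product over $\partial N_1$. So $K$ is an $h$-cobordism. By the sum formula and (T3),
\begin{equation}\label{e:torsion}
\tau(K,N)=\chi(D_\delta\times\bb S^{14})\,\tau(W,\Sigma)=2\,\tau(W,\Sigma)\ne0 .
\end{equation}
As $\hat M$ is the union of the translates of $K$, the inclusion $N\subset\hat M$ is a homotopy equivalence. Thus $\pi_1M$ is an extension of $\bb Z$ by a finite group, and $b_1=1$. By Lemma~\ref{l:patch}, $M$ carries a generator with quadratic rate.

For $p\in S\times\bb S^{14}$ outside the chart, the submanifold $\bb R\times\{p\}\times Z$ of $\hat M$ carries the fundamental group, and $\TT$ acts on it by translation. Hence $\TT$ acts trivially on $\Wh(\pi_1\hat M)$.

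\smallskip\noindent\emph{Step 4: $M$ does not fiber.}
We use the classical argument of \cite{Fa,Si}. Suppose that $M$ is a smooth bundle over the circle. After lifting the projection to a finite cover of the circle, we may assume that the fiber $N'$ is connected. Up to sign there is only one epimorphism $\pi_1M\to\bb Z$. So $\hat M\cong\bb R\times N'$, with $\TT$ raising the first coordinate by $1$.

Identify $N'$ with a level lying beyond $\TT N$. Let $K'$ be the product region between $N'$ and $\TT N'$, and let $H$ be the region between $N$ and $N'$. Both $N$ and $H$ are deformation retracts of $\bigcup_{n\ge0}\TT^nK$, so $N\subset H$ is a homotopy equivalence. The region between $N$ and $\TT N'$ equals both $K\cup\TT H$ and $H\cup K'$. The composition formula in $\Wh(\pi_1\hat M)$ gives
\[
\tau(K,N)+\TT_*\tau(H,N)=\tau(H,N)+\tau(K',N').
\]
Here $\TT_*$ is the identity and $\tau(K',N')=0$. So $\tau(K,N)=0$, which contradicts \eqref{e:torsion}.
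\end{proof}

\begin{thebibliography}{99}
\bibitem{ADOS} R.~C. Alperin, R.~K. Dennis, R. Oliver, M.~R. Stein, \emph{$SK_1$ of finite abelian groups, II}, Invent. Math. 87 (1987), 253--302.
\bibitem{Ba} V. Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations 2 (1994), 49--63.
\bibitem{BLR} D. Burghelea, R. Lashof, M. Rothenberg, \emph{Groups of automorphisms of manifolds}, Lecture Notes in Math. 473, Springer, 1975.
\bibitem{Co} M.~M. Cohen, \emph{A course in simple-homotopy theory}, Springer, 1973.
\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large deviations techniques and applications}, Springer, 2010.
\bibitem{Fa} F.~T. Farrell, \emph{The obstruction to fibering a manifold over a circle}, Indiana Univ. Math. J. 21 (1971), 315--346.
\bibitem{GM} A. Galkin, M. Mariani, \emph{Asymptotic properties of random homology induced by diffusion processes}, arXiv:2406.17683.
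\bibitem{Gr} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.
\bibitem{Ha} A. Hatcher, \emph{Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. 32, Part 1 (1978), 3--21.
\bibitem{Ig} K. Igusa, \emph{The stability theorem for smooth pseudoisotopies}, $K$-Theory 2 (1988), 1--355.
\bibitem{Kuc} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. 53 (2016), 343--414.
\bibitem{Kuw} K. Kuwada, \emph{On large deviations for random currents induced from stochastic line integrals}, Forum Math. 18 (2006), 639--676.
\bibitem{KS} K.~W. Kwun, R.~H. Szczarba, \emph{Product and sum theorems for Whitehead torsion}, Ann. of Math. 82 (1965), 183--190.
\bibitem{Liu} W. Liu, \emph{Irreducibility of the Bloch variety for periodic Schr\"odinger operators in arbitrary dimension}, arXiv:2609.16763.
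\bibitem{LTY} S. Luo, H.~V. Tran, Y. Yu, \emph{Some inverse problems in periodic homogenization of Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 221 (2016), 1585--1617.
\bibitem{Man} S. Manabe, \emph{Stochastic intersection number and homological behaviors of diffusion processes on Riemannian manifolds}, Osaka J. Math. 19 (1982).
\bibitem{MNS} F.~C. Marques, A. Neves, A. Sun, \emph{Rigidity and non-rigidity of the stable norm on $T^n$}, arXiv:2608.15376.
\bibitem{Mas} D. Massart, \emph{Stable norms of surfaces: local structure of the unit ball at rational directions}, Geom. Funct. Anal. 7 (1997), 996--1010.
\bibitem{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.
\bibitem{RP} L.~C.~G. Rogers, J.~W. Pitman, \emph{Markov functions}, Ann. Probab. 9 (1981), 573--582.
\bibitem{Si} L.~C. Siebenmann, \emph{A total Whitehead torsion obstruction to fibering over the circle}, Comment. Math. Helv. 45 (1970), 1--48.
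\bibitem{Sp} F. Spitzer, \emph{Some theorems concerning $2$-dimensional Brownian motion}, Trans. Amer. Math. Soc. 87 (1958), 187--197.
\end{thebibliography}

\end{document}
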